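\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\im}{\mathrm{im}\,}

\begin{document}
\title[Matrix factorizations and the central representation]{Matrix factorizations and the central representation of a nilpotent Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cairns and Jessup conjectured that the center of a nonzero nilpotent Lie algebra acts nontrivially on its cohomology.
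We prove this over every field of characteristic two, in the stronger form that each nonzero central element acts nontrivially.
Over an arbitrary field we prove the same for central elements whose Euler class has square zero.
The general case in characteristic zero remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\fg$ be a finite-dimensional nilpotent Lie algebra over a field $k$ and let $Z(\fg)$ be its center.
For $z\in Z(\fg)$, the contraction $\iota_z$ anticommutes with the Chevalley--Eilenberg differential.
It therefore acts on $H^*(\fg)$, and these operators define an algebra homomorphism
\[ \Lambda Z(\fg) \to \End_k H^*(\fg), \]
the \emph{central representation}.
Cairns and Jessup \cite{CJ1, CJ2} studied it in connection with the toral rank conjecture
$\dim H^*(\fg)\ge 2^{\dim Z(\fg)}$.
The representation need not be faithful. They conjectured that, for $\fg\ne 0$, it is always
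\emph{nontrivial}, meaning that $\iota_z\neq 0$ on $H^*(\fg)$ for some $z\in Z(\fg)$.

The conjecture was posed for $k=\RR$. It is immediate when $Z(\fg)\not\subseteq[\fg,\fg]$, and it is known for two-step algebras.
Cairns, Jessup, and Nikolayevsky proved it for one-dimensional central extensions of nilpotent Lie algebras that have an abelian ideal of codimension one.
Each of these results restricts the structure of $\fg$.

In this paper we prove the statement for \emph{all} nilpotent Lie algebras when $k$ has characteristic two.
This falls short of the conjecture as originally posed: in characteristic zero we obtain only
the cases in Theorem~\ref{thm: intro free} and \S~\ref{sub: intro app}.

\subsection{The characteristic two case}

\begin{Thm}\label{thm: intro two} {\em (Theorem~\ref{thm: two})}
Let $\fg$ be a nilpotent Lie algebra over a field of characteristic two. Then the linear map
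\[ Z(\fg)\to \End_k H^*(\fg), \qquad z\mapsto \iota_z \]
is injective. In particular, the central representation is nontrivial if $\fg\ne0$.
\end{Thm}

Characteristic two is also the case in which VandeBogert \cite{VdB} recently proved the generalized total rank conjecture over regular rings.
His theorem bounds the rank of a free complex, while Theorem~\ref{thm: intro two} asserts that one specified operation is nonzero.
We use neither his theorem nor his method.

\subsection{The Euler class over an arbitrary field}
A nonzero $z\in Z(\fg)$ exhibits $\fg$ as a central extension of $\fh:=\fg/kz$.
Let $e\in H^2(\fh)$ be the class of the extension, which we call the \emph{Euler class} of $z$.
Multiplication by $e$ is a nilpotent operator on $H^*(\fh)$.
The rank of $\iota_z$ on $H^*(\fg)$ is the number of Jordan blocks of size one of this operator; see Proposition~\ref{prop: gysin}.
We deduce Theorem~\ref{thm: intro two} from the following restriction on the Jordan type.

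\begin{Thm}\label{thm: intro free} {\em (Theorem~\ref{thm: free} and Corollary~\ref{cor: square})}
Let $k$ be any field.
\begin{enumerate}
\item Let $\fh$ be a nilpotent Lie algebra over $k$, let $e\in H^2(\fh)$, and let $s\ge 2$.
Then the Jordan blocks of $e$ on $H^*(\fh)$ cannot all have size $s$.
\item Let $z$ be a nonzero central element of a nilpotent Lie algebra $\fg$ over $k$.
If its Euler class satisfies $e^2=0$, then $\iota_z\ne0$ on $H^*(\fg)$.
\end{enumerate}
\end{Thm}

For the proof, we choose a cocycle $\omega$ representing $e$ and a form $\gamma$ with $d\gamma=\omega^s$.
The curved differential $d-\gamma$ has square $-\omega^s$.
We cancel this curvature by coupling $d-\gamma$ to $(\omega,\omega^{s-1})$, a matrix factorization of $\omega^s$ in the sense of Eisenbud \cite{Eis}.
The resulting $\ZZ/2$-graded complex would be acyclic if all the blocks had size $s$.
On the other hand, Dixmier's induction along ideals of codimension one \cite{Dix} adapts to this complex and shows that it is never acyclic.

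\subsection{Applications in characteristic zero}\label{sub: intro app}
Theorem~\ref{thm: intro two} implies the conjecture for Lie algebras that have an integral form without $2$-torsion in its cohomology;
see Corollary~\ref{cor: integral}.
Suppose moreover that $\fg$ has a grading in which $z$ has degree zero.
Then it suffices to check this condition, or the condition $e^2=0$, on the subalgebra of degree zero; see Corollary~\ref{cor: graded}.

\subsection{Outline of the paper}
In \S~\ref{sec: cr} we express the rank of $\iota_z$ through the Euler class.
In \S~\ref{sec: twisted} we construct the twisted complex and establish its two properties.
In \S~\ref{sec: proofs} we prove Theorems~\ref{thm: intro two} and~\ref{thm: intro free}.
In \S~\ref{sec: app} we treat integral forms and gradings.
Appendix~\ref{sec: example} contains an example showing a limitation of the method in characteristic zero.

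\subsection{Conventions}
All Lie algebras are finite-dimensional, and cohomology has trivial coefficients.
We write $C(\fg)=(\Lambda\fg^*,d)$ for the Chevalley--Eilenberg algebra and omit the symbol $\wedge$.
A form also denotes the operator of left multiplication by that form.
The exterior algebra is defined by the relations $x^2=0$ for $x\in\fg^*$.
Thus a form of odd degree has square zero in every characteristic.

\section{The central representation}\label{sec: cr}

In this section we recall how $\iota_z$ is computed on the quotient by $z$.
This is the usual Gysin sequence of a central extension.

\subsection{The Euler class}
Let $0\ne z\in Z(\fg)$ and $\fh=\fg/kz$. We identify $C(\fh)$ with the dg subalgebra $\ker\iota_z$ of $C(\fg)$.
Choose $\zeta\in\fg^*$ with $\zeta(z)=1$. Since $z$ is central,
\[ \omega:=d\zeta \]
is a cocycle in $C^2(\fh)$. Its class $e\in H^2(\fh)$ does not depend on $\zeta$.
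We have $C(\fg)=C(\fh)\oplus\zeta C(\fh)$ and, for $a,b\in C(\fh)$,
\begin{equation}\label{eqn: gysin}
d(a+\zeta b)=(da+\omega b)-\zeta\, db, \qquad \iota_z(a+\zeta b)=b .
\end{equation}

\subsection{Jordan blocks of size one}

\begin{Prop}\label{prop: gysin}
The image of $\iota_z$ on $H^*(\fg)$ is isomorphic to
\[ \ker e\,/\,(\ker e\cap \im e), \]
where $e$ acts on $H^*(\fh)$ by multiplication.
Hence the rank of $\iota_z$ is the number of Jordan blocks of $e$ of size one.
\end{Prop}

\begin{proof}
By \eqref{eqn: gysin}, a form $b\in C(\fh)$ is the contraction of a cocycle of $C(\fg)$ if and only if $db=0$ and $e[b]=0$.
Again by \eqref{eqn: gysin}, such a form is exact in $C(\fg)$ if and only if $b=da'+\omega b'$ for some $a',b'\in C(\fh)$ with $db'=0$.
This says that $[b]\in\im e$, and the first statement follows.
Each Jordan block contributes a line to $\ker e$. That line lies in $\im e$ exactly when the block has size at least two.
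\end{proof}

\section{A twisted Chevalley--Eilenberg complex}\label{sec: twisted}

Throughout this section $k$ is an arbitrary field and $s\ge2$ is a fixed integer.

\subsection{The complex $M(\fh,\omega,\gamma)$}

\begin{Def}
An \emph{$s$-triple} $(\fh,\omega,\gamma)$ consists of a Lie algebra $\fh$ and forms $\omega\in C^2(\fh)$, $\gamma\in C^{2s-1}(\fh)$ such that
\[ d\omega=0, \qquad d\gamma=\omega^s. \]
\end{Def}

Given an $s$-triple, put $\partial:=d-\gamma$.
Since $\gamma^2=0$, the Leibniz rule gives $\partial^2=-\omega^s$.
Since $\omega$ is closed and even, it commutes with $\partial$.
On $M=C(\fh)\oplus C(\fh)$ define
\begin{equation}\label{eqn: D}
D=\begin{pmatrix}\partial&\omega\\ \omega^{s-1}&-\partial\end{pmatrix},
\quad\text{that is,}\quad
D(a,b)=(\partial a+\omega b,\ \omega^{s-1}a-\partial b).
\end{equation}
The diagonal entries of $D^2$ equal $\partial^2+\omega^s$.
The other two entries are commutators of $\partial$ with powers of $\omega$. Hence $D^2=0$.
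We denote this complex by $M(\fh,\omega,\gamma)$ and write $H(M)=\ker D/\im D$.
It is $\ZZ/2$-graded once the parity of the second summand is reversed.

\subsection{Acyclicity}

\begin{Prop}\label{prop: acyclic}
Let $(\fh,\omega,\gamma)$ be an $s$-triple. If all Jordan blocks of $e=[\omega]$ on $H^*(\fh)$ have size $s$,
then $H(M(\fh,\omega,\gamma))=0$.
\end{Prop}

\begin{proof}
Give the vector space $M$ the finite $\ZZ$-grading
\[ M_j:=C^j(\fh)\oplus C^{j+s-2}(\fh). \]
Then $D=D_1+D_s+D_{2s-1}$, where $D_i$ has degree $i$ and
\[
D_1=\begin{pmatrix}d&0\\0&-d\end{pmatrix},\quad
D_s=\begin{pmatrix}0&\omega\\ \omega^{s-1}&0\end{pmatrix},\quad
D_{2s-1}=\begin{pmatrix}-\gamma&0\\0&\gamma\end{pmatrix}.
\]
Note that $1<s<2s-1$.

Consider the spectral sequence of the filtration by the subcomplexes $\bigoplus_{j\ge i}M_j$.
Its differentials $d_0$ and $d_1$ are $0$ and $D_1$, so
\[ E_2=H^*(\fh)\oplus H^*(\fh). \]
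A homogeneous class in $E_2$ is represented by some $m\in M_j$ with $D_1m=0$, and then $Dm=D_sm+D_{2s-1}m$.
Therefore $d_r=0$ for $2\le r<s$, and on $E_s=E_2$ we have
\[ d_s(\alpha,\beta)=(e\beta,\ e^{s-1}\alpha). \]
The assumption on the Jordan blocks gives $\ker e=\im e^{s-1}$ and $\ker e^{s-1}=\im e$. Thus $E_{s+1}=0$.
The filtration is finite, so $H(M)=0$.
\end{proof}

\subsection{Nonvanishing}
The next proof follows Dixmier's argument \cite{Dix} for cohomology with coefficients in a nilpotent module.
The additional point is that twisting changes the connecting map only by terms that raise the form degree.

\begin{Prop}\label{prop: nonvanishing}
Let $(\fh,\omega,\gamma)$ be an $s$-triple with $\fh$ nilpotent. Then $H(M(\fh,\omega,\gamma))\ne0$.
\end{Prop}

\begin{proof}
We use induction on $\dim\fh$. If $\fh=0$, then $M=k^2$.
The forms $\omega$, $\omega^{s-1}$, and $\gamma$ have positive degree because $s\ge2$, so they vanish and $D=0$.

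Let $\fh\ne0$. Since $\fh$ is nilpotent, there is a nonzero $x\in\fh^*$ vanishing on $[\fh,\fh]$.
Then $dx=0$ and $\fh':=\ker x$ is a nilpotent ideal of codimension one. Choose $\xi\in\fh$ with $x(\xi)=1$.
Identify the graded algebra underlying $C(\fh')$ with $C':=\ker\iota_\xi\subset C(\fh)$, so that $C(\fh)=C'\oplus xC'$.
For $a\in C'$ we have
\[ da=d'a+x\,\theta a . \]
Here $d'$ is the differential of $C(\fh')$ and $\theta$ is the derivation of $\Lambda(\fh')^*$ given by the coadjoint action of $\xi$.
The operator $\theta$ preserves degree. It is nilpotent because $\mathrm{ad}\,\xi$ is nilpotent.
Write
\[ \omega=\omega'+x\mu, \qquad \omega^{s-1}=(\omega')^{s-1}+x\nu, \qquad \gamma=\gamma'+x\rho \]
with $\omega',\gamma',\mu,\nu,\rho\in C'$. The degrees of $\mu$, $\nu$, and $\rho$ are $1$, $2s-3$, and $2s-2$, all of which are positive.

Restriction $C(\fh)\to C(\fh')$ is a map of dg algebras, so $(\fh',\omega',\gamma')$ is an $s$-triple.
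Let $(M',D')$ be its complex. We regard $M'=C'\oplus C'$ as a subspace of $M$. Define
\[ X:M\to M,\qquad X(a,b)=(xa,\,-xb). \]
Since $x$ anticommutes with $\partial$ and commutes with $\omega$, formula \eqref{eqn: D} gives $DX=-XD$.
Moreover $X^2=0$, the map $X$ is injective on $M'$, and $M=M'\oplus XM'$.
Expanding \eqref{eqn: D}, we find for $m\in M'$ that
\begin{equation}\label{eqn: cone}
Dm=D'm+X\Theta m, \qquad D(Xm)=-XD'm,
\end{equation}
where
\begin{equation}\label{eqn: Theta}
\Theta=\begin{pmatrix}\theta&0\\0&\theta\end{pmatrix}+\begin{pmatrix}-\rho&\mu\\-\nu&-\rho\end{pmatrix}.
\end{equation}
The identity $D^2=0$ shows that $\Theta$ commutes with $D'$.

The second summand in \eqref{eqn: Theta} strictly raises the form degree.
Hence $\Theta$ preserves the finite decreasing filtration of $M'$ by form degree, and it acts on the graded pieces by $\theta\oplus\theta$.
It follows that $\Theta$ is nilpotent.

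By \eqref{eqn: cone} there is a short exact sequence of complexes
\[ 0\to (M',-D')\xrightarrow{\ X\ }(M,D)\to(M',D')\to0 \]
whose connecting map is the endomorphism $\Theta_*$ of $H(M')$ induced by $\Theta$.
Thus $H(M)$ surjects onto $\ker\Theta_*$. By induction $H(M')\neq0$.
A nilpotent endomorphism of a nonzero vector space has nonzero kernel, so $H(M)\ne0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec: proofs}

In this section we combine Propositions~\ref{prop: acyclic} and~\ref{prop: nonvanishing}.

\subsection{Proof of Theorem~\ref{thm: intro free}}

\begin{Thm}\label{thm: free} {\em (Theorem~\ref{thm: intro free}~(1))}
Let $\fh$ be a nilpotent Lie algebra over any field, let $e\in H^2(\fh)$, and let $s\ge2$.
Then the Jordan blocks of $e$ on $H^*(\fh)$ cannot all have size $s$.
In particular, if $e^s=0$, then some block has size less than $s$.
\end{Thm}

\begin{proof}
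Suppose that all blocks have size $s$. Then $e^s=e^s\cdot1=0$.
Choose a cocycle $\omega$ representing $e$ and a form $\gamma\in C^{2s-1}(\fh)$ with $d\gamma=\omega^s$.
The complex $M(\fh,\omega,\gamma)$ is acyclic by Proposition~\ref{prop: acyclic}, which contradicts Proposition~\ref{prop: nonvanishing}.
For the last statement, note that $e^s=0$ bounds the size of every block by $s$.
\end{proof}

\begin{Cor}\label{cor: square} {\em (Theorem~\ref{thm: intro free}~(2))}
Let $z$ be a nonzero central element of a nilpotent Lie algebra $\fg$ over any field.
If its Euler class satisfies $e^2=0$ in $H^4(\fg/kz)$, then $\iota_z\ne0$ on $H^*(\fg)$.
\end{Cor}

\begin{proof}
Theorem~\ref{thm: free} with $s=2$ gives a block of size one. Now apply Proposition~\ref{prop: gysin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: intro two}}

\begin{lemma}\label{lem: frob}
If $k$ has characteristic $p>0$, then $\omega^p=0$ for every $\omega\in\Lambda^2\fh^*$.
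\end{lemma}

\begin{proof}
In a basis of $\fh^*$, write $\omega=\sum_{i<j}c_{ij}x_ix_j$.
The summands commute and have square zero, so $\omega^p=\sum_{i<j}c_{ij}^p(x_ix_j)^p=0$.
\end{proof}

\begin{Thm}\label{thm: two} {\em (Theorem~\ref{thm: intro two})}
Let $\fg$ be a nilpotent Lie algebra over a field of characteristic two.
Then $\iota_z\neq0$ on $H^*(\fg)$ for every nonzero $z\in Z(\fg)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem: frob}, the Euler class of $z$ has square zero. Hence Corollary~\ref{cor: square} applies.
\end{proof}

A nonzero nilpotent Lie algebra has nonzero center, so this also proves the last sentence of Theorem~\ref{thm: intro two}.

\begin{Rmk}
In characteristic $p>2$, Lemma~\ref{lem: frob} and Theorem~\ref{thm: free} show that the Euler class has a Jordan block of size at most $p-1$.
They do not show that it has a block of size one.
\end{Rmk}

\section{Applications}\label{sec: app}

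In this section we transfer Theorem~\ref{thm: two} to certain Lie algebras in characteristic zero.
We then enlarge the range of both criteria by passing to a subalgebra.

\subsection{Integral forms}
Let $R=\ZZ_{(2)}$ and let $L$ be a nilpotent Lie algebra over $R$ that is free of finite rank as an $R$-module.
Write $H^*(L)$ for the cohomology of the complex $\Lambda_R\mathrm{Hom}_R(L,R)$.

\begin{Cor}\label{cor: integral}
Suppose that $H^*(L)$ is torsion-free. Let $k$ be a field of characteristic zero and $\fg=L\ot_Rk$.
Then $\iota_z\ne0$ on $H^*(\fg)$ for every nonzero $z\in Z(\fg)$.
\end{Cor}

\begin{proof}
The center, the cohomology, and the linear map $z\mapsto\iota_z$ commute with field extensions. So we may take $k=\QQ$.
After rescaling we may assume that $z\in L\setminus2L$.
Its reduction $\bar z$ is a nonzero central element of the nilpotent $\FF_2$-Lie algebra $L/2L$.

Suppose that $\iota_z=0$ on $H^*(\fg)=H^*(L)\ot_R\QQ$. Since $H^*(L)$ is torsion-free, $\iota_z=0$ on $H^*(L)$.
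For the same reason, the universal coefficient theorem gives $H^*(L/2L)=H^*(L)\ot_R\FF_2$, compatibly with contractions.
Therefore $\iota_{\bar z}=0$ on $H^*(L/2L)$, contradicting Theorem~\ref{thm: two}.
\end{proof}

\subsection{Gradings}
Let $\fg=\bigoplus_{i\in\ZZ}\fg_i$ be a graded nilpotent Lie algebra over any field. Negative degrees are allowed.

\begin{Prop}\label{prop: graded}
Let $0\ne z\in Z(\fg)\cap\fg_0$. If $\iota_z\ne0$ on $H^*(\fg_0)$, then $\iota_z\ne0$ on $H^*(\fg)$.
\end{Prop}

\begin{proof}
Give $\fg_i^*$ weight $i$. Both $d$ and $\iota_z$ preserve weights, so each weight space of $C(\fg)$ is a direct summand for both operators.
Put $\fg_+=\bigoplus_{i>0}\fg_i$ and let $v$ be a generator of the top exterior power of $\fg_+^*$.
The weight space of maximal weight is $(\Lambda\fg_0^*)\,v$.

The form $dv$ lies in this space, so $dv=\chi v$ with $\chi\in\fg_0^*$.
Up to sign, $\chi(y)$ is the trace of $\mathrm{ad}\,y$ on $\fg_+$. Since $\fg$ is nilpotent, $\chi=0$.
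For $x\in\fg_0^*$, the differentials of $x$ in $C(\fg)$ and in $C(\fg_0)$ differ by an element of $\sum_{i>0}\fg_i^*\,\fg_{-i}^*$,
and multiplication by $v$ kills this difference.

Thus $a\mapsto av$ is an isomorphism of complexes from $C(\fg_0)$ onto the weight space of maximal weight.
It commutes with $\iota_z$, because $\iota_zv=0$.
\end{proof}

Combining Proposition~\ref{prop: graded} with Corollaries~\ref{cor: square} and~\ref{cor: integral} gives the following.

\begin{Cor}\label{cor: graded}
Let $\fg$ be a graded nilpotent Lie algebra over a field $k$ of characteristic zero, and let $0\ne z\in Z(\fg)\cap\fg_0$.
Then $\iota_z\ne0$ on $H^*(\fg)$ in each of the following cases:
\begin{enumerate}
\item the Euler class of $z$ in $H^2(\fg_0/kz)$ has square zero;
\item $\fg_0\cong L\ot_Rk$ for some $L$ as above with $H^*(L)$ torsion-free.
\end{enumerate}
\end{Cor}

\appendix

\section{A limitation of the method}\label{sec: example}

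The induction in Proposition~\ref{prop: nonvanishing} works equally well if $d$ is replaced by $d+\eta$ for a closed $3$-form $\eta$.
We show that in characteristic zero such a twisted cohomology can have no Jordan block of size one.
A proof of the full conjecture must therefore distinguish $d$ from $d+\eta$.

Let $k$ have characteristic zero. Let $\fh^*$ have basis $x,v_1,\dots,v_4$, with
\[ dx=dv_1=0,\qquad dv_{i+1}=xv_i\quad(i=1,2,3). \]
Put $V=\langle v_1,\dots,v_4\rangle$, and let $\theta$ be the derivation of $\Lambda V$ with $\theta v_1=0$ and $\theta v_{i+1}=v_i$. Set
\[ \omega=v_1v_4-v_2v_3,\qquad \alpha=v_3v_4,\qquad \eta=x\alpha. \]
Then $\omega$ and $\eta$ are closed. For $a,b\in\Lambda V$ we have $(d+\eta)(a+xb)=x\,\Theta a$, where $\Theta=\theta+\alpha$.
Hence, as a $k[\omega]$-module,
\[ H(C(\fh),d+\eta)\cong\ker\Theta\oplus\mathrm{coker}\,\Theta . \]

We first consider $\Lambda^{\mathrm{ev}}V$. The forms $\theta^j\alpha$ for $0\le j\le4$ are
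\[ v_3v_4,\quad v_2v_4,\quad v_1v_4+v_2v_3,\quad 2v_1v_3,\quad 2v_1v_2 . \]
Multiplication by $\alpha$ kills the first four and sends the last to $-\omega^2$. So $\Theta$ acts by
\[ 1\mapsto\alpha\mapsto\theta\alpha\mapsto\cdots\mapsto\theta^4\alpha\mapsto-\omega^2\mapsto0,\qquad \omega\mapsto0. \]
The kernel has basis $\omega,\omega^2$ and the cokernel has basis $1,\omega$.
Each is a single Jordan block of size two for multiplication by $\omega$.

The odd part $\Lambda^{\mathrm{odd}}V$ is free over $k[\omega]/(\omega^2)$ on $v_1,\dots,v_4$, and
\[ \Theta v_1=-\omega v_3,\quad \Theta v_2=v_1-\omega v_4,\quad \Theta v_3=v_2,\quad \Theta v_4=v_3 . \]
The kernel is free on $v_1+\omega v_4$ and the cokernel is free on the class of $v_4$.

Thus $\omega$ acts on $H(C(\fh),d+\eta)$ with four Jordan blocks, all of size two.
This does not conflict with the argument of \S~\ref{sec: twisted}, since $\omega^2$ is not $d$-exact.
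Nor is it a counterexample to the conjecture, since $\eta\ne0$.

\end{document}
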